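\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}

\begin{document}

\title{Pontrjagin classes of homotopy complex projective spaces with
$Pin(2)$-action: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Petrie's conjecture predicts that a homotopy $\C P^m$ with a non-trivial
smooth circle action has the Pontrjagin classes of $\C P^m$. Dessai confirmed
this for $m<12$ when the circle action comes from a nice $Pin(2)$-action with
fixed point. We give a short self-contained proof of his theorem. It combines
the classical fixed point formulas with Liouville's theorem for one fixed
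lattice. Jacobi functions and modular transformations are not needed, and no
rigidity or vanishing theorem is assumed.
\end{abstract}

\section{Introduction}

Let $M$ be a closed smooth manifold in the homotopy type of $\C P^m$ and let
$x$ generate $H^2(M;\Z)$. The total Pontrjagin class of $M$ is called standard
if $p(M)=(1+x^2)^{m+1}$. For each $m\geq 3$ surgery produces infinitely many
such manifolds for which it is not standard. Petrie \cite{Pe} proposed that
none of these has a circle of symmetries.

\begin{conjecture}[Petrie]
If $S^1$ acts smoothly and non-trivially on a homotopy $\C P^m$, then its
total Pontrjagin class is standard.
\end{conjecture}

This is known for $m\leq 4$ (cf. \cite{Dej}, \cite{Ja}), for actions with at
most four fixed point components (cf. \cite{Ma} and the references there), and
for actions preserving a stable almost complex structure with $c_1=(m+1)x$
(cf. \cite{Ha}). The conclusion also holds if a torus of rank $r$ acts
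effectively and either $m<4r-1$ (cf. \cite{DWil}) or $r=2$ and $m<12$
(cf. \cite{DWie}).

Here we are concerned with $Pin(2)$, the normalizer of $S^1$ in $S^3$. A smooth
$Pin(2)$-action is called {\bf nice} if it has finite kernel and is trivial on
integral cohomology. Our aim is a simpler proof of the main theorem of
\cite{D3}.

\begin{theorem}[Dessai]\label{main}
Suppose that $m<12$ and that a closed smooth homotopy $\C P^m$ carries a nice
$Pin(2)$-action with fixed point. Then its total Pontrjagin class is standard.
\end{theorem}

Write $p_1(M)=bx^2$. As in \cite{D3}, the theorem follows from three statements
which hold for every $m\geq 2$:
\begin{enumerate}
\item[(a)] $b\equiv m+1\bmod 24$.
\item[(b)] $b>-m$.
\item[(c)] If $b\geq m+1$, then $p(M)$ is standard.
\end{enumerate}
Statement (a) is a short index computation, which we repeat. The weight of the
original proof lies in (b) and (c). Each is derived from its own $q$-series of
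twisted Dirac operators, whose index is identified with a Jacobi function, for
$SL_2(\Z)$ in the first case and for $\Gamma_0(2)$ in the second. The analysis
of these series is imported from \cite{D2}, and (c) is imported from
\cite{D1}. We replace both arguments.

For (b) we use no elliptic functions at all. A single twisted index, of a kind
already considered by Petrie \cite{Pe}, shows that the largest tangential weight
at the $Pin(2)$-fixed point divides a non-zero weight of the Hopf bundle. This
is enough to give the bound.

For (c) we form a fixed point sum from the Weierstra\ss\ function $\sigma$ of
one lattice. The shape of the equivariant first Pontrjagin class implies that
this sum, suitably normalized, is unchanged when $\sigma(u)$ is multiplied by
$e^{cu^2}$. This one invariance shows both that the sum is doubly periodic and
that it has no poles. Inserting the derivatives of $\wp$ then isolates the
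coefficients of a multiplicative class one at a time. So the upper bound for
$b$ and the higher Pontrjagin classes come out of the same computation. The
auxiliary $Spin$-bundles and the signature theorem used in \cite{D1} and
\cite{D3} drop out.

The vanishing statement behind (c), Proposition \ref{vanish}, is of the type
found by Liu \cite{Li} and extended to $Spin^c$-manifolds by Dessai \cite{D1},
\cite{D2}. Its proof below is a fixed-lattice form of Liu's idea of moving a
possible pole to a line on which the index theorem excludes it. The use of
Liouville's theorem in this subject is older (cf. \cite{BT}), and the
$\sigma$-function of a fixed lattice is also used by Ando and Basterra
\cite{AnBa}.

A non-trivial $S^3$-action restricts to a nice $Pin(2)$-action, and for even
$m$ the latter always has a fixed point (see Section \ref{rigid}). We therefore
also recover the following consequence, drawn in \cite{D3}.

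\begin{corollary}
For $2N<12$, a closed smooth homotopy $\C P^{2N}$ with non-trivial smooth
$S^3$-action has standard total Pontrjagin class.\qed
\end{corollary}

Section \ref{weights} determines the equivariant first Pontrjagin class.
Section \ref{dirac} recalls the fixed point formulas and derives (a) and the
vanishing statement. Section \ref{lower} proves (b). Section \ref{rigid} proves
(c) and the theorem, more generally for cohomology complex projective spaces.

\section{Weights and the equivariant first Pontrjagin class}\label{weights}

A cohomology $\C P^m$ is a closed smooth $2m$-manifold $M$ with
$H^*(M;\Z)=\Z[x]/(x^{m+1})$, $\deg x=2$. We orient it by
$\langle x^m,[M]\rangle=1$. In Sections \ref{weights}--\ref{lower}, $M$ is a
cohomology $\C P^m$ with $m\geq 2$, equipped with a nice $Pin(2)$-action which
fixes a point $pt$. We define $b\in\Z$ by $p_1(M)=bx^2$.

Let $\gamma$ be the complex line bundle with $c_1(\gamma)=x$. Since
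$H^1(M;\Z)=0$, the $S^1$-action lifts to $\gamma$ (cf. \cite{HY}). After
tensoring with a character we may assume that $S^1$ acts trivially on the fibre
over $pt$. Let $\bar x\in H^2_{S^1}(M;\Z)$ be the equivariant first Chern class
of $\gamma$, and write $H^*(BS^1;\Z)=\Z[z]$. By the Leray--Hirsch theorem,
$1,\bar x,\ldots,\bar x^m$ is a basis of $H^*_{S^1}(M;\Z)$ over $\Z[z]$.

Let $Y$ be a component of $M^{S^1}$, of dimension $2d(Y)$. As $S^1$ acts
non-trivially, $d(Y)<m$. We give the normal bundle of $Y$ the complex structure
for which all weights are positive, and orient $Y$ accordingly. The equivariant
roots of $TM_{|Y}$ are $\pm\xi_1,\ldots,\pm\xi_m$, where
$$\xi_l=y_l+w_{Y,l}\,z.$$
For $l\leq d(Y)$ we have $w_{Y,l}=0$, and the $\pm y_l$ are the formal roots of
$TY$. For $l>d(Y)$ the weight $w_{Y,l}$ is a positive integer, and $y_l$ is a
Chern root of the corresponding summand of the normal bundle. We write
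$\bar x_{|Y}=x+a_Yz$ with $a_Y\in\Z$. The component containing $pt$ is denoted
by $Y_0$, so that $a_{Y_0}=0$.

We need a small part of the classical description of $M^{S^1}$
(cf. \cite{Br}, Ch.~VII).

\begin{lemma}\label{fixed}
We have $a_Y\neq 0$ for $Y\neq Y_0$, and
$\langle x^{d(Y_0)},[Y_0]\rangle\neq 0$.
\end{lemma}

\begin{proof}
By the localization theorem (cf. \cite{AB}), the restriction map
$H^*_{S^1}(M;\Q)\to H^*(M^{S^1};\Q)[z]$ becomes an isomorphism when $z$ is
inverted. Setting $z=1$, we see that every element of $\bigoplus_YH^*(Y;\Q)$
has the form $(f(x+a_Y))_Y$ for some polynomial $f$. For the first claim apply
this to the element which is $1$ on $Y_0$ and $0$ elsewhere. For the second
apply it to a non-zero class of top degree on $Y_0$.
\end{proof}

The next proposition is the only place in Sections
\ref{weights}--\ref{lower} where we use the second component of $Pin(2)$
(compare \cite{D3}, Section 2).

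\begin{proposition}\label{pone}
Let $C:=\sum_lw_{Y_0,l}^2>0$. On every component $Y$,
\begin{equation}\tag{$*$}
\sum_{l=1}^m\xi_l^2=b\,(x+a_Yz)^2+Cz^2 .
\end{equation}
\end{proposition}

\begin{proof}
The equivariant first Pontrjagin class of $M$ has the form
$b\bar x^2+b'\bar xz+b''z^2$. An element $j\in Pin(2)\setminus S^1$ acts on the
Borel construction $EPin(2)\times_{S^1}M$, preserves this class, and sends $z$
to $-z$. It fixes $\bar x$, because $\bar x$ is the only class of degree two
which restricts to $x$ on $M$ and to zero in $H^2_{S^1}(pt;\Z)$. Hence $b'=0$.
Restriction to $pt$ gives $b''=C$, and restriction to $Y$ gives $(*)$.
\end{proof}

\section{Twisted Dirac operators and periodic functions}\label{dirac}

From now on $z$ is a complex variable. Let $g$ and $s$ be entire functions,
with $s$ odd and $s'(0)\neq 0$. Put
$$\nu_Y(s):=\prod_{l\leq d(Y)}\frac{y_l}{s(y_l)}
\prod_{l>d(Y)}\frac 1{s(\xi_l)},\qquad
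I(g,s)(z):=\sum_Y\big\langle g(x+a_Yz)\,\nu_Y(s),[Y]\big\rangle .$$
These expressions are evaluated by Taylor expansion in $x$ and the $y_l$, and
only finitely many terms contribute. Thus $I(g,s)$ is meromorphic on $\C$. Its
poles are among the zeros of the functions $s(w_{Y,l}z)$, $l>d(Y)$. We use two
classical results.

\medskip\noindent
{\bf Localization formula} (cf. \cite{AB}). The function $I(g,s)$ is
holomorphic at $0$. If $\pm x_1,\ldots,\pm x_m$ are the formal roots of $TM$,
then
\begin{equation}\label{loc}
I(g,s)(0)=\Big\langle g(x)\prod_{l=1}^m\frac{x_l}{s(x_l)},[M]\Big\rangle .
\end{equation}

\noindent
{\bf Lefschetz formula} (cf. \cite{ASe}, \cite{ASi}, and \cite{Pe}, \cite{Ha}
for the $Spin^c$-case). Let $s_0(u):=e^{u/2}-e^{-u/2}$ and let $ch$ be the
equivariant Chern character. For every $V\in K_{S^1}(M)$ the function
\begin{equation}\label{lef}
ind(V)(z):=\sum_Y\big\langle e^{(m+1)(x+a_Yz)/2}\,ch(V_{|Y})\,\nu_Y(s_0),
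[Y]\big\rangle
\end{equation}
is a Laurent polynomial in $e^{z/2}$ with integer coefficients. In particular
it is entire. Its value at $0$ is
$\langle e^{(m+1)x/2}\,ch(V)\,\hat{\mathcal A}(M),[M]\rangle$.

\medskip
The function \eqref{lef} is the equivariant index of the Dirac operator twisted
by $V$, for the $Spin^c$-structure with determinant bundle $\gamma^{m+1}$. This
structure exists because $w_2(M)\equiv(m+1)x\bmod 2$ by Wu's formula. It is a
double cover of an equivariant $SO(2m)\times U(1)$-bundle, so the action lifts
to it once we pass to the double cover of the circle.

\begin{lemma}\label{congr}
$b\equiv m+1\bmod 24$.
\end{lemma}

\begin{proof}
For $V=\gamma^{1-m}(\gamma-1)^{m-2}$ the integer $ind(V)(0)$ equals
\[
\big\langle e^{x/2}s_0(x)^{m-2}\hat{\mathcal A}(M),[M]\big\rangle
=\frac18+\frac{m-2}{24}-\frac b{24}=\frac{m+1-b}{24}.\qedhere
\]
\end{proof}

By Fourier expansion, the absence of poles in \eqref{lef} carries over to other
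periodic functions.

\begin{lemma}\label{line}
Let $g$ and $s$ be as above and let $\omega\in\C\setminus\{0\}$. Suppose that
$$s(u+\omega)=-s(u),\qquad g(u+\omega)=(-1)^{m+1}g(u),$$
and that $s$ has no zeros on $\R\omega\setminus\Z\omega$. Then $I(g,s)$ has no
poles on the line $\R\omega$.
\end{lemma}

\begin{proof}
Replacing $g(u),s(u)$ by $g(cu),s(cu)$ turns $I(g,s)(z)$ into $I(g,s)(cz)$.
Indeed, the first product in $\nu_Y$ contributes a factor $c^{-d(Y)}$, and
evaluation on $[Y]$ contributes $c^{d(Y)}$. So we may assume $\omega=2\pi i$.
Then
$$g(u)=e^{(m+1)u/2}f(e^u),\qquad s_0(u)/s(u)=h(e^u),$$
where $f$ and $h$ are holomorphic near the unit circle and $h(t)=h(t^{-1})$.
Hence $I(g,s)$ is the sum \eqref{lef} with $ch(V_{|Y})$ replaced by
$$f(e^{x+a_Yz})\prod_{l=1}^mh(e^{\xi_l}).$$

Let $I_N$ be the same sum with the Laurent series of $f$ and $h$ truncated to
exponents between $-N$ and $N$. The product over $l$ then becomes a symmetric
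polynomial in the $e^{\xi_l}+e^{-\xi_l}$. It is therefore a polynomial,
independent of $Y$, in the Chern characters of the exterior powers of
$TM\otimes\C$. The first factor becomes a Laurent polynomial in $ch(\gamma)$.
So $I_N$ is a complex linear combination of functions $ind(V)$, and is entire.

Let $z_0\in i\R$. On a small punctured disc about $z_0$ we have $I_N\to I(g,s)$
locally uniformly, because Laurent series converge locally uniformly together
with all derivatives. By the maximum principle the $I_N$ converge locally
uniformly on the full disc. Thus $I(g,s)$ is holomorphic at $z_0$.
\end{proof}

Fix a lattice $L\subset\C$, and call $\omega\in L\setminus\{0\}$ primitive if
$L\cap\R\omega=\Z\omega$. We recall three textbook facts (cf. \cite{La},
Ch.~1 and Ch.~18).
\begin{enumerate}
\item[(i)] The Weierstra\ss\ function $\sigma$ of $L$ is odd and entire, its set
of zeros is $L$, and $\sigma'(0)=1$. For primitive $\omega$ there is a constant
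$\eta$ with $\sigma(u+\omega)=-e^{\eta(u+\omega/2)}\sigma(u)$.
\item[(ii)] Near $0$ one has
$\log(\sigma(u)/u)=-\sum_{k\geq2}G_{2k}u^{2k}/2k$, where
$G_{2k}=\sum_{\omega\in L\setminus\{0\}}\omega^{-2k}$.
\item[(iii)] For each $n\geq2$ there is an $L$-periodic meromorphic function
$P_n$, with poles only on $L$, such that $P_n(u)-u^{-n}$ is holomorphic at $0$.
It is a multiple of the $(n-2)$nd derivative of $\wp$.
\end{enumerate}
For $2\leq n\leq b$ the function $\sigma^bP_n$ is entire.

\begin{proposition}\label{vanish}
If $2\leq n\leq b$, then $F:=I(\sigma^bP_n,\sigma)$ vanishes identically.
\end{proposition}

\begin{proof}
Let $\omega$ be primitive and put $\sigma_\omega(u):=e^{cu^2}\sigma(u)$ with
$c=-\eta/2\omega$. By (i), $\sigma_\omega(u+\omega)=-\sigma_\omega(u)$. Let
$F_\omega:=I(\sigma_\omega^bP_n,\sigma_\omega)$. Passing from $F$ to $F_\omega$
multiplies the class to be evaluated on $[Y]$ by
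$$\exp\Big(cb\,(x+a_Yz)^2-c\sum_l\xi_l^2\Big).$$
By $(*)$ this factor equals $e^{-cCz^2}$ for every $Y$. Consequently
\begin{equation}\label{gauge}
F_\omega=e^{-cCz^2}F\qquad\text{and}\qquad
\sigma_\omega^CF_\omega=\sigma^CF .
\end{equation}

Since $b\equiv m+1\bmod2$, Lemma \ref{line} applies to $F_\omega$. So $F$ has no
poles on $\R\omega$. But any pole of $F$ has a positive integer multiple in
$L$, and therefore lies on $\R\omega$ for some primitive $\omega$. Hence $F$ is
entire.

All weights are integers, so $\sigma_\omega^CF_\omega$ has period $2\omega$.
Letting $\omega$ run through a basis of $L$, we see from \eqref{gauge} that the
entire function $\sigma^CF$ is doubly periodic. By Liouville's theorem it is
constant. It vanishes at $0$ because $C>0$.
\end{proof}

\section{Bounding the first Pontrjagin class from below}\label{lower}

This section uses only Section \ref{weights} and the Lefschetz formula.

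\begin{proposition}\label{bound}
$b>-m$.
\end{proposition}

\begin{proof}
Let $d:=d(Y_0)$, let $\lambda$ be the standard character of $S^1$, and put
$$V:=(\gamma-1)^d\prod_{Y\neq Y_0}(\gamma-\lambda^{a_Y})^{m+1}.$$
On a component $Y\neq Y_0$ the Chern character of $V$ is divisible by
$x^{m+1}=0$. On $Y_0$ it contains the factor $(e^x-1)^d=x^d$, which has top
degree. So \eqref{lef} reads
$$ind(V)(z)=\langle x^d,[Y_0]\rangle\,
\frac{\prod_{Y\neq Y_0}(1-e^{a_Yz})^{m+1}}{\prod_{l>d}s_0(w_{Y_0,l}\,z)} .$$
The constant in front is non-zero by Lemma \ref{fixed}.

Let $w$ be the largest of the weights $w_{Y_0,l}$. The denominator vanishes at
$z=2\pi i/w$. Since $ind(V)$ is entire, so does the numerator. Thus $w$ divides
$a_Y$ for some $Y\neq Y_0$. As $a_Y\neq0$, it follows that
$C\leq mw^2\leq ma_Y^2$. Restricting $(*)$ to a point of this component gives
\[
0<\sum_lw_{Y,l}^2=ba_Y^2+C\leq(b+m)\,a_Y^2 .\qedhere
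\]
\end{proof}

\section{Rigidity of the total Pontrjagin class}\label{rigid}

We prove Theorem \ref{main} in the more general form of \cite{D3},
Theorem 5.1.

\begin{theorem}\label{general}
Let $M$ be a cohomology $\C P^m$, $m<12$, with a nice $Pin(2)$-action. Suppose
that $m$ is even or that the action has a fixed point. Then
$p(M)=(1+x^2)^{m+1}$.
\end{theorem}

\begin{proof}
There is nothing to prove for $m\leq1$, so let $m\geq2$. If $m$ is even, then
$\chi(M^{S^1})=\chi(M)=m+1$ is odd, and $Pin(2)/S^1\cong\Z/2$ cannot act freely
on $M^{S^1}$. So there is a fixed point in all cases. By Proposition
\ref{bound} and $m\leq11$ we have $b>-m\geq(m+1)-24$. Lemma \ref{congr} now
forces $b\geq m+1$, and the next theorem completes the proof.
\end{proof}

The remaining statement holds in every dimension. It was first proved in
\cite{D1}, Theorem 4.2.

\begin{theorem}\label{upper}
Let $M$ be a cohomology $\C P^m$, $m\geq2$, which carries a nice
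$Pin(2)$-action with fixed point, and let $p_1(M)=bx^2$. If $b\geq m+1$, then
$b=m+1$ and $p(M)=(1+x^2)^{m+1}$.
\end{theorem}

\begin{proof}
Take $L=\Z+iT\Z$, with $T\geq1$ so large that
$\sum_{\omega\in L\setminus\Z}|\omega|^{-4}<1$. The non-zero real lattice points
contribute more than $2$ to $G_{2k}$, and the others contribute less than $1$ in
absolute value. Hence $G_{2k}\neq0$ for all $k\geq2$. Consider the class
$$R:=\Big(\frac{\sigma(x)}x\Big)^{b}\prod_{l=1}^m\frac{x_l}{\sigma(x_l)}
=1+r_1x+\ldots+r_mx^m\in H^*(M;\C).$$
Let $2\leq n\leq b$. By (iii) we have $u^bP_n(u)=u^{b-n}+O(u^b)$, and $x^b=0$
since $b>m$. Therefore Proposition \ref{vanish} and formula \eqref{loc} give
$$0=I(\sigma^bP_n,\sigma)(0)=\langle x^{b-n}R,[M]\rangle .$$
In other words, $\langle x^iR,[M]\rangle=0$ for $0\leq i\leq b-2$. Since
$\langle x^mR,[M]\rangle=1$, we must have $b=m+1$. The relations then say that
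$r_m=\ldots=r_1=0$, so $R=1$. By (ii),
$$0=\log R=\sum_{k\geq2}\frac{G_{2k}}{2k}
\Big(\sum_{l=1}^mx_l^{2k}-(m+1)x^{2k}\Big).$$
Comparing degrees, we get $\sum_lx_l^{2k}=(m+1)x^{2k}$ for all $k\geq2$. For
$k=1$ this equation holds because $b=m+1$. By Newton's identities the power sums
determine $p(M)=\prod_l(1+x_l^2)$ in $H^*(M;\C)$, and we obtain
$p(M)=(1+x^2)^{m+1}$. The same equation holds integrally, as $H^*(M;\Z)$ is
torsion free.
\end{proof}

\begin{thebibliography}{DWie}

\bibitem[AnBa]{AnBa} M. Ando and M. Basterra: The Witten genus and equivariant
elliptic cohomology, {\em Math. Z.} {\bf 240} (2002), 787--822.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott: The moment map and equivariant
cohomology, {\em Topology} {\bf 23} (1984), 1--28.

\bibitem[ASe]{ASe} M. F. Atiyah and G. B. Segal: The index of elliptic
operators II, {\em Ann. of Math.} {\bf 87} (1968), 531--545.

\bibitem[ASi]{ASi} M. F. Atiyah and I. M. Singer: The index of elliptic
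operators III, {\em Ann. of Math.} {\bf 87} (1968), 546--604.

\bibitem[BT]{BT} R. Bott and C. Taubes: On the rigidity theorems of Witten,
{\em J. Amer. Math. Soc.} {\bf 2} (1989), 137--186.

\bibitem[Br]{Br} G. E. Bredon: {\em Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem[Dej]{Dej} I. J. Dejter: Smooth $S^1$-manifolds in the homotopy type of
$\C P^3$, {\em Michigan Math. J.} {\bf 23} (1976), 83--95.

\bibitem[D1]{D1} A. Dessai: $Spin^c$-manifolds with $Pin(2)$-action,
{\em Math. Ann.} {\bf 315} (1999), 511--528.

\bibitem[D2]{D2} A. Dessai: Rigidity theorems for $Spin^c$-manifolds,
{\em Topology} {\bf 39} (2000), 239--258.

\bibitem[D3]{D3} A. Dessai: Homotopy complex projective spaces with
$Pin(2)$-action, arXiv:math/0102061 (2001).

\bibitem[DWie]{DWie} A. Dessai and M. Wiemeler: Complete intersections with
$S^1$-action, arXiv:1108.5327.

\bibitem[DWil]{DWil} A. Dessai and B. Wilking: Torus actions on homotopy complex
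projective spaces, {\em Math. Z.} {\bf 247} (2004), 505--511.

\bibitem[Ha]{Ha} A. Hattori: $Spin^c$-structures and $S^1$-actions,
{\em Invent. Math.} {\bf 48} (1978), 7--31.

\bibitem[HY]{HY} A. Hattori and T. Yoshida: Lifting compact group actions in
fiber bundles, {\em Japan. J. Math.} {\bf 2} (1976), 13--25.

\bibitem[Ja]{Ja} D. M. James: Smooth $S^1$-actions on homotopy $\C P^4$'s,
{\em Michigan Math. J.} {\bf 32} (1985), 259--266.

\bibitem[La]{La} S. Lang: {\em Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem[Li]{Li} K. Liu: On modular invariance and rigidity theorems,
{\em J. Differential Geom.} {\bf 41} (1995), 343--396.

\bibitem[Ma]{Ma} M. Masuda: On smooth $S^1$-actions on cohomology complex
projective spaces. The case where the fixed point set consists of four connected
components, {\em J. Fac. Sci. Univ. Tokyo} {\bf 28} (1981), 127--167.

\bibitem[Pe]{Pe} T. Petrie: Smooth $S^1$ actions on homotopy complex projective
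spaces and related topics, {\em Bull. Amer. Math. Soc.} {\bf 78} (1972),
105--153.

\end{thebibliography}

\end{document}
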